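\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\cx}{{\mathbb{C}}}
\newcommand{\rl}{{\mathbb{R}}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\bd}{\mathsf{b}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem*{hct}{H\"ormander's Closed Range Theorem}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[$L^2$ Estimates on Weakly $q$-Convex Domains]{Failure of $L^2$ Estimates for $\overline{\partial}$ on Weakly $q$-Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that H\"ormander's closed range theorem for the
$\overline{\partial}$-operator becomes false when the Levi eigenvalues in its
hypothesis are allowed to vanish, except in the classical pseudoconvex and
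pseudoconcave cases. The counterexamples have real-algebraic boundaries, and are
detected by duality with forms of prescribed support. On a weakly $q$-convex
domain, the unavoidable loss can be arbitrarily close to $(q-1)/2$ derivatives.
A matching weighted estimate is proved for a class of domains containing the
examples, and the loss in degree $n-1$ is shown to be always finite.
\end{abstract}
\maketitle

\section{Introduction}
Much of the $L^2$ theory of the Cauchy-Riemann equations rests on H\"ormander's
criterion for $\dbar$ to have closed range. The criterion involves only the signs
of the eigenvalues of the Levi form. For domains in $\cx^n$ it reads as follows
(see \cite{Hor,FK}):

\begin{hct}
Let $\Omega\Subset\cx^n$ have smooth boundary, and let $1\leq q\leq n-1$. Assume
that at every boundary point the Levi form has at least $n-q$ positive eigenvalues,
or at least $q+1$ negative eigenvalues. Then both operators
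\[ L^2_{0,q-1}(\Omega)\stackrel{\dbar}{\dashrightarrow}L^2_{0,q}(\Omega)
\stackrel{\dbar}{\dashrightarrow}L^2_{0,q+1}(\Omega)\]
have closed range.
\end{hct}

In two extreme cases the eigenvalues may be allowed to vanish. For $q=1$, the
convex half of the hypothesis then becomes pseudoconvexity, and the conclusion is
again due to H\"ormander \cite{Hor}. For $q=n-2$, the concave half becomes
pseudoconcavity, and the conclusion holds on an annulus between two pseudoconvex
domains (see Shaw \cite{Sh1,Sh2}). The problem settled here is whether
``positive'' and ``negative'' can be replaced by ``nonnegative'' and
``nonpositive'' in the remaining degrees.

We call $\Omega$ \emph{weakly $q$-convex} if its Levi form has at least $n-q$
nonnegative eigenvalues at every boundary point. For cohomology without growth
conditions this is exactly the right hypothesis. It is equivalent to
$q$-completeness, and to the vanishing of $H^{0,k}(\Omega)$ for all $k\geq q$
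(see \cite{AG,ES}). The $L^2$ theorems known to us for $q\geq2$ all assume more.
Ho \cite{Ho} requires the sum of the $q$ smallest eigenvalues to be nonnegative
(and uses the same name for this stronger condition). Zampieri \cite{Za} and Ahn
\cite{Ahn} use a smooth subbundle of the complex tangent bundle, and Harrington
and Raich \cite{HR1} a more flexible auxiliary tensor (their weak $Z(q)$
condition). Necessary conditions for a strengthened closed range estimate are
found in \cite{HR2}, and local solvability with smooth data on weakly $q$-convex
domains is the subject of \cite{Br}. As far as we know, it has not been decided
for any $2\leq q\leq n-1$ whether weak $q$-convexity alone gives closed range.

We show that it does not, for any such $q$ and $n$. The simplest example is
\begin{equation}\label{eq-example}
\Omega=\left\{(z_1,z_2,w)\in\cx^3 :
|w|^2+\left(|z_1|^2+|z_2|^2\right)^7<1+|z_1^3-z_2^3|^2\right\}.
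\end{equation}
Its boundary is a smooth sphere. The Levi form has a nonnegative eigenvalue
everywhere, and a positive one off a single circle. We have $H^{0,2}(\Omega)=0$,
but $H^{0,2}_{L^2}(\Omega)$ is not Hausdorff. The failure persists in every
Sobolev space $W^s$, $s\geq0$, and in degree $q$ the loss can be made arbitrarily
close to $(q-1)/2$ derivatives (Theorem~\ref{thm-main}). The concave half of the
hypothesis cannot be relaxed either, in any degree from $1$ to $n-3$
(Theorem~\ref{thm-annulus}). Earlier smooth examples without closed range are of
a different nature. In those of \cite{LS} the ordinary Dolbeault cohomology is
already non-Hausdorff, and the Stein domain of \cite{CS2} lies in a compact
manifold.

Our tool is the $L^2$ Serre duality of Chakrabarti and Shaw \cite{CS1}. It trades
the $\dbar$-problem for a problem with prescribed support, and thereby for an
extension problem of Bochner-Hartogs type from the exterior (see also
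\cite{LS,FLS,CH}). In degree $n-1$, what is needed is a maximum principle for
nearly holomorphic functions outside $\Omega$. Weak convexity supplies such a
principle in the sup norm. It does not supply one in $L^2$, because the mass of a
holomorphic function can accumulate at the singular point of a curve along which
its modulus is nearly constant. The use of high powers of $w$ on a Hartogs domain
is familiar from counterexamples to sup norm estimates (see \cite{Be}). A related
loss of derivatives, for systems of tube type, was found by Journ\'e and
Tr\'epreau \cite{JT}.

The paper is arranged in the following way. Notation is fixed in
\S\ref{sec-notation}, and \S\ref{sec-duality} gives the form of duality that we
use. The counterexamples are in \S\ref{sec-examples}. In \S\ref{sec-sharp} we
prove a weighted estimate with loss for a class of domains containing them, and
the counterexamples show that its exponent is optimal. In \S\ref{sec-top} we show
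that on every weakly $(n-1)$-convex domain only finitely many derivatives are lost.

\section{Notation and preliminaries}\label{sec-notation}

\subsection{The Levi form}
Points of $\cx^n$ are denoted by $x$. For a real function $\rho$, let
$H\rho(v)=\sum\rho_{j\bar k}v_j\overline{v}_k$ be its complex Hessian. If
$\Omega=\{\rho<0\}$ and $d\rho\neq0$ on $\bd\Omega$, the Levi form is the
restriction of $H\rho$ to $\ker\partial\rho$. An open set is \emph{$q$-complete}
if it has a smooth exhaustion function whose complex Hessian has at least $n-q+1$
positive eigenvalues everywhere. By \cite{AG}, its Dolbeault cohomology
$H^{p,k}$ then vanishes for $k\geq q$.

\begin{lemma}\label{lem-class}
Let $\psi$ be a smooth plurisubharmonic function on $\cx^n$, and let
$F:\cx^n\to\cx^{q-1}$ be holomorphic. Suppose that the open set
\begin{equation}\label{eq-class}
\Omega=\{\rho<0\},\qquad \rho=\psi-|F|^2,
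\end{equation}
is bounded. Then $\Omega$ is $q$-complete. If $d\rho\neq0$ on $\bd\Omega$, then
$\Omega$ is weakly $q$-convex, and the Levi form has at least $n-q$ positive
eigenvalues wherever $\psi$ is strictly plurisubharmonic.
\end{lemma}
\begin{proof}
On $\ker dF$ we have $H\rho=H\psi\geq0$. This space has dimension at least
$n-q+1$, and meets $\ker\partial\rho$ in dimension at least $n-q$. The complex
Hessian of the exhaustion function $-\log(-\rho)+|x|^2$ is positive definite on
$\ker dF$.
\end{proof}

\subsection{Spaces of forms}
We write $\mathcal{D}_{p,q}(\Omega)$ for the smooth compactly supported
$(p,q)$-forms. The Sobolev spaces $W^s_{p,q}(\Omega)$, $s\geq0$, form an
interpolation scale when $\bd\Omega$ is smooth. The space
$L^2_{p,q}(\Omega,|\rho|^b)$ has squared norm $\int_\Omega|f|^2|\rho|^b\,dV$. An
unlabelled norm is that of $L^2$. The operator $\dbar$ acts in the sense of
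distributions, and on $L^2$ we take its maximal realization. The minimal
realization $\dbar_c$ is the closure of $\dbar$ on $\mathcal{D}_{p,q}(\Omega)$.

We will need H\"ormander's estimate \cite[Theorem~2.2.3]{Hor}. Let $D$ be a
bounded pseudoconvex open set, let $\varphi$ be plurisubharmonic on $D$, and let
$g$ be a $\dbar$-closed $(0,l)$-form in $L^2(D,e^{-\varphi})$, $l\geq1$. Then
$g=\dbar v$ with
\begin{equation}\label{eq-hormander}
\int_D|v|^2e^{-\varphi}\,dV\leq C\int_D|g|^2e^{-\varphi}\,dV,
\end{equation}
where $C$ depends only on the dimension and on a bound for the diameter of $D$.

\section{Duality}\label{sec-duality}
It is shown in \cite[\S3]{CS1} that the Hodge star carries the adjoint of $\dbar$
to $\dbar_c$, up to sign. Consequently, one of the two operators
\begin{equation}\label{eq-pair}
\dbar:L^2_{p,q-1}(\Omega)\dashrightarrow L^2_{p,q}(\Omega),\qquad
\dbar_c:L^2_{n-p,n-q}(\Omega)\dashrightarrow L^2_{n-p,n-q+1}(\Omega)
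\end{equation}
has closed range exactly when the other does. We need a quantitative version, in
which data and solutions may be measured in different norms.

Let $\mathsf{H}$ be a Hilbert space of $(0,q-1)$-forms, continuously embedded in
$L^2_{\rm loc}(\Omega)$. For $S\in\mathcal{D}_{n,n-q+1}(\Omega)$ set
\[ \norm{S}_{\mathsf{H}'}=\sup\left\{\abs{\int_\Omega u\wedge S}:
\norm{u}_{\mathsf{H}}\leq1\right\}.\]
When $\mathsf{H}=L^2_{0,q-1}(\Omega)$, this is the $L^2$ norm of $S$.

\begin{prop}\label{prop-duality}
\hfill
\begin{enumerate}
\item A locally square integrable $(0,q)$-form $f$ equals $\dbar u$ for some
$u\in\mathsf{H}$ if and only if there is a constant $C_f$ such that
\begin{equation}\label{eq-dual}
\abs{\int_\Omega f\wedge T}\leq C_f\norm{\dbar T}_{\mathsf{H}'}
\qquad\text{for all } T\in\mathcal{D}_{n,n-q}(\Omega).
\end{equation}
\item Let $\mathsf{Z}$ be a Banach space of $(0,q)$-forms, continuously embedded in
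$L^2_{\rm loc}(\Omega)$. If $\mathsf{Z}\subset\dbar\mathsf{H}$, then
\eqref{eq-dual} holds for all $f\in\mathsf{Z}$ with $C_f=C\norm{f}_{\mathsf{Z}}$.
\end{enumerate}
\end{prop}
\begin{proof}
The equation $\dbar u=f$ means that $\int f\wedge T=(-1)^q\int u\wedge\dbar T$ for
all $T$, and this gives \eqref{eq-dual}. Conversely, \eqref{eq-dual} makes
$\dbar T\mapsto(-1)^q\int f\wedge T$ a well-defined bounded functional on a
subspace of $\mathsf{H}'$. By the Hahn-Banach theorem and reflexivity, it is
represented by some $u\in\mathsf{H}$.

For (2), consider the continuous functionals $f\mapsto\int f\wedge T$ on
$\mathsf{Z}$, where $\norm{\dbar T}_{\mathsf{H}'}\leq1$. They are pointwise bounded
by (1), and hence uniformly bounded.
\end{proof}

\section{Domains on which the range is not closed}\label{sec-examples}

\subsection{The domains}
Fix $2\leq q\leq n-1$ and let $m=n-q-1$. Write
$x=(z,\zeta,w)\in\cx^q\times\cx^m\times\cx$. If $m=0$, all factors involving
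$\zeta$ are to be omitted. Choose integers $N>\nu\geq2$ for which
\begin{equation}\label{eq-theta}
\theta=(q-1)\left(1-\frac{\nu-1}{N}\right)-\frac{q}{\nu}
\end{equation}
is positive. By taking first $\nu$ and then $N$ large, we can make $\theta$ as
close to $q-1$ as we like. Let
\[ F(z)=\left(z_1^\nu-z_q^\nu,\dots,z_{q-1}^\nu-z_q^\nu\right),\qquad
R(z,\zeta)=1-|\zeta|^2-|z|^{2N}+|F(z)|^2,\]
and define
\begin{equation}\label{eq-domain}
\Omega=\{\rho<0\},\qquad \rho=|w|^2-R(z,\zeta).
\end{equation}
The domain \eqref{eq-example} is the case $n=3$, $q=2$, $\nu=3$, $N=7$, in which
$\theta=1/21$.

\begin{lemma}\label{lem-geometry}
The set $\Omega$ is a bounded domain, and $\bd\Omega$ is a smooth real-algebraic
hypersurface diffeomorphic to a sphere. The domain is $q$-complete and weakly
$q$-convex. Its Levi form has at least $n-q$ positive eigenvalues where $z\neq0$.
\end{lemma}
\begin{proof}
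Since $N>\nu$, we have $\rho\to\infty$ as $|x|\to\infty$. For $x\neq0$ and $t>0$,
\[ 1+\rho(tz,t^\nu\zeta,t^\nu w)=
t^{2\nu}\left(|w|^2+|\zeta|^2-|F|^2\right)+t^{2N}|z|^{2N}.\]
This tends to $0$ as $t\to0$ and to $\infty$ as $t\to\infty$. Where it equals $1$,
applying $t\,d/dt$ to it gives $2\nu+2(N-\nu)t^{2N}|z|^{2N}>0$. Each of these
curves therefore crosses $\{\rho=0\}$ exactly once, and transversally. This proves
the first sentence. The rest is Lemma~\ref{lem-class} with
$\psi=|w|^2+|\zeta|^2+|z|^{2N}-1$.
\end{proof}

From now on $\lambda$ is a large integer, and constants are independent of
$\lambda$. We use the two scales
\[ \ell=\lambda^{-1/(2\nu)},\qquad L=\lambda^{-1/(2N)},\]
and assume $\lambda$ so large that $\ell\leq L/2$ and $|F|\leq1$ for $|z|\leq L$.
The zero set of $F$ is a union of lines through the origin. The ball $|z|\leq\ell$,
on which $|F|^2\leq C/\lambda$, has volume comparable to $\lambda^{-q/\nu}$. The
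next lemma says that the tubes around the lines carry much less.

\begin{lemma}\label{lem-volume}
We have
\[ L^{-2}\int_{L/2\leq|z|\leq L}e^{-\lambda|F|^2/2}\,dV\leq C\lambda^{-q/\nu-\theta}.\]
\end{lemma}
\begin{proof}
At a nonzero point of $\{F=0\}$ no coordinate vanishes, so $dF$ has rank $q-1$
there. Use the components of $F$ as local coordinates near such points. Since
$|F|$ is bounded below on the rest of the shell $1/2\leq|z|\leq1$, we obtain
\[ \int_{1/2\leq|z|\leq1}e^{-\mu|F|^2/2}\,dV\leq C\mu^{-(q-1)}\qquad(\mu>0).\]
By homogeneity, the quantity in the lemma is at most
$CL^{2q-2}(\lambda L^{2\nu})^{-(q-1)}$. By \eqref{eq-theta}, this equals
$C\lambda^{-q/\nu-\theta}$.
\end{proof}

\subsection{The test forms}
Fix smooth functions $\alpha(z)$, $\chi(z)$ and $\beta(\zeta)$, compactly supported
in the respective unit balls. We require that $\int\alpha=\int\beta=1$, and that
$\chi=1$ for $|z|\leq1/2$. Fix also $\eta\in\mathcal{C}^\infty(\rl)$ with $\eta=0$
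on $(-\infty,-2]$ and $\eta=1$ on $[-1,\infty)$. Write $d\overline{z}$ for
$d\overline{z}_1\wedge\dots\wedge d\overline{z}_q$, and define $d\overline{\zeta}$
and $dx=dx_1\wedge\dots\wedge dx_n$ in the same way. Set
\begin{align*}
f_\lambda&=w^\lambda\,\alpha(z/\ell)\,d\overline{z},\\
g_\lambda&=w^{-\lambda-1}\,\chi(z/L)\,\beta(\sqrt{\lambda}\,\zeta)\,d\overline{\zeta},\\
T_\lambda&=\dbar\left[\eta(\lambda\rho)\right]\wedge g_\lambda\wedge dx .
\end{align*}
Let $a$ be the Cauchy transform of $\alpha(z/\ell)$ in the variable $z_1$. Then
\[ f_\lambda=\dbar u_\lambda,\qquad
u_\lambda=w^\lambda a(z)\,d\overline{z}_2\wedge\dots\wedge d\overline{z}_q,\]
and $u_\lambda$ is smooth on all of $\cx^n$.

On the support of $T_\lambda$ we have $-2/\lambda\leq\rho\leq-1/\lambda$,
$|z|^{2N}\leq1/\lambda$ and $|\zeta|^2\leq1/\lambda$. Hence
\begin{equation}\label{eq-wlower}
|w|^2\geq1-4/\lambda+|F|^2,\qquad\text{so that}\qquad
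|w|^{-2\lambda-2}\leq Ce^{-\lambda|F|^2/2}.
\end{equation}
In particular $T_\lambda\in\mathcal{D}_{n,n-q}(\Omega)$.

\begin{lemma}\label{lem-test}
Let $V=\lambda^{-m-q/\nu}$. There is a constant $c>0$ such that, for fixed
$s,t,b\geq0$ and all large $\lambda$:
\begin{enumerate}
\item $\abs{\int_\Omega f_\lambda\wedge T_\lambda}=cV$.
\item $\norm{f_\lambda}^2_{W^s(\Omega)}\leq CV\lambda^{2s-1}$ and
$\int_\Omega|f_\lambda|^2|\rho|^b\,dV\leq CV\lambda^{-b-1}$.
\item $\norm{\dbar T_\lambda}^2\leq CV\lambda^{1-\theta}$.
\item $\norm{\dbar T_\lambda}_{(W^t)'}\leq C\lambda^{-t}\norm{\dbar T_\lambda}$ and
$\norm{\dbar T_\lambda}_{L^2(\Omega,|\rho|^b)'}\leq C\lambda^{b/2}\norm{\dbar T_\lambda}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The product already contains $d\overline{z}\wedge d\overline{\zeta}$. Therefore
only the term $\lambda\eta'(\lambda\rho)\,w\,d\overline{w}$ of
$\dbar[\eta(\lambda\rho)]$ contributes, and the powers of $w$ cancel. Also
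$\chi(z/L)=1$ on the support of $\alpha(z/\ell)$. Up to a nonzero constant, the
integral is thus
\[ \int\alpha(z/\ell)\,\beta(\sqrt\lambda\,\zeta)\,
\lambda\,\eta'\!\left(\lambda(|w|^2-R)\right)dV.\]
On the support of the integrand $R\geq1-2/\lambda$, so the integral in $w$ equals
$\pi$. The integrals in $z$ and $\zeta$ give $\ell^{2q}\lambda^{-m}=V$.

(2) For $|z|\leq\ell$ we have $|F|^2\leq C/\lambda$, and so
\begin{equation}\label{eq-Rupper}
R\leq1+C/\lambda-|\zeta|^2\leq\exp\left(C/\lambda-|\zeta|^2\right).
\end{equation}
If $R>0$ and $\lambda/2\leq\mu\leq\lambda$, the beta integral then gives
\[ \int_{|w|^2<R}|w|^{2\mu}\left(R-|w|^2\right)^b\,dV(w)
=\pi B(\mu+1,b+1)R^{\mu+b+1}\leq C\lambda^{-b-1}e^{-\lambda|\zeta|^2/2}.\]
Integration over $\zeta\in\cx^m$ and $|z|\leq\ell$ contributes a factor $CV$. With
$\mu=\lambda$ this is the weighted estimate.

Since $1/\ell\leq\lambda$, each derivative of $f_\lambda$ of order at most $k$ is
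bounded by $C\lambda^k|w|^\mu$ for some $\mu\in[\lambda-k,\lambda]$. It is also
supported in $|z|\leq\ell$. Taking $b=0$ above gives the Sobolev estimate for
integer $s$, and the other values of $s$ follow by interpolation.

(3) The form $\beta(\sqrt\lambda\,\zeta)\,d\overline{\zeta}$ is $\dbar$-closed.
Hence, for $w\neq0$,
\begin{equation}\label{eq-dg}
\dbar g_\lambda=w^{-\lambda-1}\beta(\sqrt\lambda\,\zeta)\,
\dbar\left[\chi(z/L)\right]\wedge d\overline{\zeta},
\end{equation}
and $\dbar T_\lambda=-\dbar[\eta(\lambda\rho)]\wedge\dbar g_\lambda\wedge dx$. By
\eqref{eq-wlower},
\[ \abs{\dbar T_\lambda}^2\leq C\lambda^2L^{-2}e^{-\lambda|F|^2/2}.\]
On the support of this form $L/2\leq|z|\leq L$. The variable $\zeta$ ranges over a
set of volume $C\lambda^{-m}$, and for fixed $(z,\zeta)$ the variable $w$ ranges
over a set of area at most $\pi/\lambda$. Now apply Lemma~\ref{lem-volume}.

(4) The second inequality holds because $|\rho|\geq1/\lambda$ on the support of
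$T_\lambda$. For the first, let $\mathcal{L}$ be the Lie derivative along the
rotations $w\mapsto e^{i\phi}w$, which preserve $\rho$. We have
$\mathcal{L}T_\lambda=-i\lambda T_\lambda$, and $\mathcal{L}$ commutes with $\dbar$.
Integration by parts gives
\[ \int_\Omega u\wedge\dbar T_\lambda=
(i\lambda)^{-k}\int_\Omega\mathcal{L}^ku\wedge\dbar T_\lambda
\qquad\text{for } u\in W^k_{0,q-1}(\Omega).\]
This proves the inequality for $t=k$, and it follows for all $t$ by interpolation.
\end{proof}

\subsection{Weakly $q$-convex domains}
Let $\mathsf{B}=\dbar\,\mathcal{C}^\infty_{0,q-1}(\overline{\Omega})$ be the space
of $(0,q)$-forms having a primitive that is smooth up to the boundary.

\begin{theorem}\label{thm-main}
Let $2\leq q\leq n-1$, let $\Omega\Subset\cx^n$ be the weakly $q$-convex domain
\eqref{eq-domain}, and let $\theta>0$ be given by \eqref{eq-theta}.
\begin{enumerate}
\item If $0\leq t\leq s<t+\theta/2$, there is a form $f$ in the closure of
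$\mathsf{B}$ in $W^s_{0,q}(\Omega)$ such that $\dbar u=f$ has no solution in
$W^t_{0,q-1}(\Omega)$.
\item If $0\leq b\leq b'<b+\theta$, there is a form $f$ in the closure of
$\mathsf{B}$ in $L^2_{0,q}(\Omega,|\rho|^b)$ such that $\dbar u=f$ has no solution
in $L^2_{0,q-1}(\Omega,|\rho|^{b'})$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that (1) is false. Apply Proposition~\ref{prop-duality}(2) with
$\mathsf{H}=W^t_{0,q-1}(\Omega)$ and with $\mathsf{Z}$ the closure of $\mathsf{B}$
in $W^s$. Since $f_\lambda\in\mathsf{B}$, Lemma~\ref{lem-test} gives
\[ c^2V^2\leq C\norm{f_\lambda}_{W^s}^2\norm{\dbar T_\lambda}^2_{(W^t)'}
\leq CV^2\lambda^{2(s-t)-\theta}.\]
This is impossible for large $\lambda$. If (2) is false, the same argument with the
weighted norms gives $c^2V^2\leq CV^2\lambda^{b'-b-\theta}$, which is again
impossible.
\end{proof}

\begin{cor}\label{cor-main}
For the domain \eqref{eq-domain} and every $0\leq p\leq n$, we have
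$H^{p,q}(\Omega)=0$, but neither operator in \eqref{eq-pair} has closed range. In
particular $H^{p,q}_{L^2}(\Omega)$ is not Hausdorff, and there is no bounded
$\dbar$-Neumann operator on $(p,q)$-forms.
\end{cor}
\begin{proof}
The vanishing holds because $\Omega$ is $q$-complete. The complex of
$(p,*)$-forms is a direct sum of copies of the complex of $(0,*)$-forms. The
assertion about $\dbar$ is therefore the case $s=t=0$ of
Theorem~\ref{thm-main}, and the one about $\dbar_c$ follows by duality. A bounded
inverse of the complex Laplacian modulo its kernel would force $\dbar$ to have
closed range (see \cite[\S3]{CS1}).
\end{proof}

We remark that the closed range property is unaffected by a bounded weight, or by
a change of the Hermitian metric on $\overline{\Omega}$. No such choice can
therefore restore the estimate.

\subsection{Weakly concave boundaries}
Exchanging the roles of the data and the test forms gives a counterexample on the
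other side of $\bd\Omega$.

\begin{theorem}\label{thm-annulus}
Let $0\leq m\leq n-3$, and let $\Omega$ be the domain \eqref{eq-domain} with
$q=n-m-1$. Let $\Omega^+=B\setminus\overline{\Omega}$, where $B$ is a ball
containing $\overline{\Omega}$. Then the Levi form of $\Omega^+$ is positive
definite on $\bd B$ and has at least $m+1$ nonpositive eigenvalues on $\bd\Omega$,
but
\[ \dbar:L^2_{0,m}(\Omega^+)\dashrightarrow L^2_{0,m+1}(\Omega^+)\]
does not have closed range.
\end{theorem}
\begin{proof}
The statement on the Levi form follows from Lemma~\ref{lem-geometry}, since
$n-q=m+1$. On the support of $g_\lambda$ in $\overline{\Omega^+}$ we have
$|w|^2\geq R\geq1-2/\lambda+|F|^2$. Thus $g_\lambda$ is smooth on
$\overline{\Omega^+}$, and for these $(z,\zeta)$,
\[ \int_{|w|^2>R}|w|^{-2\lambda-2}\,dV(w)=\frac{\pi}{\lambda}R^{-\lambda}
\leq\frac{C}{\lambda}e^{-\lambda|F|^2/2}.\]
By \eqref{eq-dg} and Lemma~\ref{lem-volume},
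$\norm{\dbar g_\lambda}^2_{L^2(\Omega^+)}\leq CV\lambda^{-1-\theta}$.

Now let
\[ S_\lambda=\dbar\left[\eta(\lambda\rho-3)\right]\wedge u_\lambda\wedge dx .\]
This form is supported in $\{1/\lambda\leq\rho\leq2/\lambda\}$, so it belongs to
$\mathcal{D}_{n,q}(\Omega^+)$ for large $\lambda$. We have
$\dbar S_\lambda=-\dbar[\eta(\lambda\rho-3)]\wedge f_\lambda\wedge dx$. On the
support of $\dbar S_\lambda$ we have $|z|\leq\ell$ and $|w|^2\leq R+2/\lambda$, so
\eqref{eq-Rupper} gives $|w|^{2\lambda}\leq Ce^{-\lambda|\zeta|^2}$. For fixed
$(z,\zeta)$, the variable $w$ ranges over a set of area at most $\pi/\lambda$.
Hence $\norm{\dbar S_\lambda}^2\leq CV\lambda$. The computation in
Lemma~\ref{lem-test}(1) shows that
\[ \abs{\int_{\Omega^+}\dbar g_\lambda\wedge S_\lambda}
=\abs{\int_{\Omega^+}g_\lambda\wedge\dbar S_\lambda}=cV.\]
If the range of $\dbar$ were closed, we could take it as the space $\mathsf{Z}$ in
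Proposition~\ref{prop-duality}(2), with $\mathsf{H}=L^2_{0,m}(\Omega^+)$. This
would give $c^2V^2\leq CV^2\lambda^{-\theta}$, a contradiction.
\end{proof}

\section{A sharp estimate with loss}\label{sec-sharp}
We now show that on the domains \eqref{eq-class} the loss is never worse than the
limiting value in Theorem~\ref{thm-main}(2). Such a domain is the projection of a
pseudoconvex set whose fibers are balls. We apply \eqref{eq-hormander} on that set,
and descend along the holomorphic de Rham complex of the fibers. Without
estimates, this way of computing Dolbeault cohomology is found in \cite{Bu,EGW}.

\begin{lemma}\label{lem-horizontal}
Let $D\subset\cx^n_x\times\cx^r_\xi$ be bounded and pseudoconvex, and let $\varphi$
be continuous and plurisubharmonic on $D$. Let $g\in L^2_{0,l}(D,e^{-\varphi})$,
$l\geq1$, be $\dbar$-closed and involve none of the $d\overline{\xi}_j$. Then the
solution $v$ in \eqref{eq-hormander} can be chosen to involve none of the
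$d\overline{\xi}_j$, and to have coefficients holomorphic in $\xi$.
\end{lemma}
\begin{proof}
Apply \eqref{eq-hormander} in the coordinates $(x,\epsilon\xi)$, where
$0<\epsilon<1$. The diameter does not increase, and the Jacobian is the same on
both sides. In the original coordinates we obtain solutions $v_\epsilon$ that
satisfy \eqref{eq-hormander} uniformly, and whose components containing some
$d\overline{\xi}_j$ have norm $O(\epsilon)$. A weak limit $v$ has no such
components. Since $\dbar v=g$ has none either, the coefficients of $v$ are
holomorphic in $\xi$.
\end{proof}

\begin{theorem}\label{thm-sharp}
Let $q\geq2$, and let $\Omega$ be a bounded open set of the form \eqref{eq-class}.
Let $q\leq k\leq n$ and $b\geq q-1$. For every $\dbar$-closed
$f\in L^2_{0,k}(\Omega,|\rho|^b)$ there is a solution of $\dbar u=f$ with
\begin{equation}\label{eq-sharp}
\int_\Omega|u|^2|\rho|^{b+q-1}\,dV\leq C\int_\Omega|f|^2|\rho|^b\,dV.
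\end{equation}
For $2\leq q\leq n-1$, the exponent $b+q-1$ cannot be lowered in this class of
domains.
\end{theorem}
\begin{proof}
Put $r=q-1$. For $0\leq j\leq r$ and $(x,\xi)\in\cx^n\times\cx^r$, let
\begin{align*}
\rho_j(x,\xi)&=\rho(x)+2^j\abs{\xi-\overline{F(x)}}^2\\
&=\psi+(2^j-1)|F|^2+2^j|\xi|^2-2^{j+1}\re\sum_i\xi_iF_i .
\end{align*}
The second line shows that $\rho_j$ is plurisubharmonic. So $D_j=\{\rho_j<0\}$ is
bounded and pseudoconvex, and $-\log|\rho_j|$ is plurisubharmonic on it. The fiber
of $D_j$ over $x\in\Omega$ is the ball with center $\overline{F(x)}$ and radius
$(2^{-j}|\rho(x)|)^{1/2}$. Set
\[ \norm{v}_j^2=\int_{D_j}|v|^2|\rho_j|^{b-r+j}\,dV.\]
The exponent is nonnegative, so Lemma~\ref{lem-horizontal} applies to these norms.
If $f$ is regarded as a form on $D_0$, integration over the fibers shows that
$\norm{f}_0^2$ is a constant multiple of $\int_\Omega|f|^2|\rho|^b\,dV$.

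We work with forms in the $d\overline{x}_i$ and $d\xi_i$ whose coefficients are
holomorphic in $\xi$. On these,
$\partial_\xi=\sum d\xi_i\wedge\partial/\partial\xi_i$ anticommutes with $\dbar$.
On any fixed smaller multiple of a fiber of $D_j$, the functions $|\rho_j|$ and
$|\rho|$ are comparable. Moreover $|\rho_j|\leq|\rho|$ throughout $D_j$. The Cauchy
estimates and the mean value inequality on the fibers therefore give
\begin{align}
\norm{\partial_\xi v}_j&\leq C\norm{v}_{j-1}\qquad(1\leq j\leq r),\label{eq-cauchy}\\
\int_\Omega\abs{v\left(x,\overline{F(x)}\right)}^2|\rho|^{b+j}\,dV
&\leq C\norm{v}_j^2\qquad(0\leq j\leq r).\label{eq-mean}
\end{align}

We now solve successively
\[ \dbar v_0=f\quad\text{on } D_0,\qquad
\dbar v_j=-\partial_\xi v_{j-1}\quad\text{on } D_j\quad(1\leq j\leq r),\]
applying Lemma~\ref{lem-horizontal} to the coefficient of each monomial in the
$d\xi_i$. The form $\partial_\xi v_{j-1}$ has degree $k-j\geq1$ in the
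$d\overline{x}_i$. It is $\dbar$-closed because $\partial_\xi f=0$ and
$\partial_\xi^2=0$. So each step is possible, and \eqref{eq-cauchy} gives
$\norm{v_j}_j\leq C\norm{f}_0$. The last form $v_r$ has top degree in the $d\xi_i$,
so $\partial_\xi v_r=0$. Hence $v=v_0+\dots+v_r$ satisfies
$(\dbar+\partial_\xi)v=f$ on $D_r$.

Let $u$ be obtained from $v$ by substituting $\overline{F(x)}$ for $\xi$ and
$d\overline{F}_i$ for $d\xi_i$. This is a $(0,k-1)$-form on $\Omega$. If $v$ is
smooth, the chain rule shows that the substitution turns $(\dbar+\partial_\xi)v$
into $\dbar u$, so that $\dbar u=f$. In general, we mollify $v$ in $x$ and pass to
the limit in $L^2_{\rm loc}$, using the mean value inequality. Since $\rho$ and
$dF$ are bounded on $\Omega$, \eqref{eq-sharp} follows from \eqref{eq-mean}.

The domains \eqref{eq-domain} are of the form \eqref{eq-class}, and $\theta$ can be
arbitrarily close to $q-1$. So the last assertion follows from
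Theorem~\ref{thm-main}(2).
\end{proof}

\section{Forms of degree $n-1$}\label{sec-top}
In this section $\Omega\Subset\cx^n$, $n\geq2$, is any weakly $(n-1)$-convex domain
with smooth boundary. Let $\rho$ be a smooth defining function on $\cx^n$, positive
outside $\overline{\Omega}$. Choose $R_0$ with
$\overline{\Omega}\subset\{|x|<R_0\}$, and set
\[ B=\{|x|<R_0+2\},\qquad \Omega^+=B\setminus\overline{\Omega},\qquad
\Sigma=\{R_0+1\leq|x|\leq R_0+2\}.\]
On $\Omega^+$ the function $\rho$ is comparable to $\dist(\cdot,\Omega)$.

The $L^2$ estimate on the exterior fails by Theorem~\ref{thm-annulus} with $m=0$.
A sup norm estimate survives. It is a quantitative form of the maximum principle
for functions whose complex Hessian has a positive eigenvalue (cf.\ \cite{HM}).

\begin{lemma}\label{lem-max}
For each $M\geq3$ there is a constant $C$ such that, for all
$G\in\mathcal{C}^\infty(\cx^n)$,
\[ \sup_{\Omega^+}\rho^M|G|\leq
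C\left(\sup_{\Omega^+}\rho^{M-3}\abs{\dbar G}+\sup_\Sigma|G|\right).\]
\end{lemma}
\begin{proof}
Let $x\in\Omega^+$ be close to $\bd\Omega$. At a nearest boundary point, choose a
unit complex tangent vector on which $H\rho\geq0$. Changing it by $O(\rho(x))$, we
obtain a unit vector $v\in\ker\partial\rho(x)$ with $H\rho(v)\geq-C\rho(x)$ at $x$.
Then $H(\log\rho)(v)\geq-C$. Away from $\bd\Omega$, the Hessian of $\log\rho$ is
bounded. So for a large constant $K$, the function $\Psi=\log\rho+K|x|^2$ has the
following property: at each point of $\Omega^+$ there is a unit vector $v$ with
$H\Psi(v)\geq1$.

The function $|G|e^{M\Psi}$ is comparable to $\rho^M|G|$. It is continuous on
$\overline{\Omega^+}$ and vanishes on $\bd\Omega$. Let $A$ be its maximum, attained
at $x_0$. We may assume that $A>0$ and $x_0\notin\Sigma$. Put
$\epsilon=\rho(x_0)$, and take $v$ as above at $x_0$.

Let $h=c\epsilon^3$, where $c$ is a small constant. The disc
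$\{x_0+\tau v:|\tau|\leq h\}$ lies in $\Omega^+$. On it, $\rho$ is comparable to
$\epsilon$, and the derivatives of $\Psi$ of order $j=1,2,3$ are
$O(\epsilon^{-j})$. By Taylor's formula,
\[ \Psi(x_0+\tau v)\geq\Psi(x_0)+\re P(\tau)+\tfrac12|\tau|^2
\qquad(|\tau|\leq h),\]
where $P$ is a holomorphic polynomial with $P(0)=0$ and $|P|\leq C$ on the disc.

The function $g(\tau)=G(x_0+\tau v)e^{M(\Psi(x_0)+P(\tau))}$ satisfies $|g(0)|=A$,
and $|g|\leq Ae^{-Mh^2/2}$ on $|\tau|=h$. The Cauchy-Pompeiu formula gives
\[ A\leq Ae^{-Mh^2/2}+2h\sup_{|\tau|\leq h}\abs{\partial g/\partial\overline{\tau}}.\]
Therefore $A\leq Ch^{-1}\epsilon^M\sup\abs{\dbar G}$, the supremum being taken over
the disc. This proves the lemma.
\end{proof}

For pseudoconvex domains, the following result holds without loss by Kohn's
theorem \cite{Ko}.

\begin{theorem}\label{thm-top}
Let $\Omega\Subset\cx^n$, $n\geq2$, be weakly $(n-1)$-convex with smooth boundary,
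and let $s\geq0$ be an integer. For every $\dbar$-closed
$f\in\mathcal{C}^{s+n+3}_{0,n-1}(\overline{\Omega})$, there is
$u\in W^s_{0,n-2}(\Omega)$ with $\dbar u=f$.
\end{theorem}
\begin{proof}
We verify \eqref{eq-dual} for $\mathsf{H}=W^s_{0,n-2}(\Omega)$. Let
$T\in\mathcal{D}_{n,1}(\Omega)$, and put $\gamma=\norm{\dbar T}_{\mathsf{H}'}$.
Let $\vartheta$ be the formal adjoint of $\dbar$. The operator
$\dbar\vartheta+\vartheta\dbar$ is a constant multiple of the Laplacian, and we let
$E$ be convolution with its Newtonian fundamental solution. Then
\[ T=\dbar G+S,\qquad G=\vartheta ET,\qquad S=\vartheta E\dbar T.\]
The forms $G$ and $S$ are smooth on $\cx^n$ and tend to $0$ at infinity. Outside
$\Omega$ we have $\dbar G=-S$. We identify the $(n,0)$-form $G$ with its
coefficient.

Each coefficient of $S(x)$ has the form $\int_\Omega k(x-\cdot)\wedge\dbar T$, where
the coefficients of $k$ are smooth away from $0$ and homogeneous of degree $1-2n$.
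Estimating the $W^s(\Omega)$ norm of $k(x-\cdot)$, we find
\[ |S|\leq C\gamma\,\rho^{1-n-s}\quad\text{on }\Omega^+,\qquad
|S(x)|\leq C\gamma\,|x|^{1-2n}\quad\text{for }|x|\geq R_0+1.\]
Through a point $x\in\Sigma$, take a complex line orthogonal to $x$. It lies in
$\{y:|y|\geq|x|\}$, and the Cauchy-Pompeiu formula on this line gives
$|G(x)|\leq C\gamma$. Lemma~\ref{lem-max} with $M=s+n+2$ now yields
\begin{equation}\label{eq-G}
\rho^M|G|\leq C\gamma\quad\text{on }\Omega^+.
\end{equation}

Extend $f$ to a form $\tilde f$ of class $\mathcal{C}^{M+1}$ with compact support
in $B$. Since $\dbar\tilde f$ vanishes on $\overline{\Omega}$, we have
$|\dbar\tilde f|\leq C_f\rho^M$ on $\Omega^+$. By Stokes' formula,
\[ \int_\Omega f\wedge T=\int_B\tilde f\wedge S\pm\int_{\Omega^+}\dbar\tilde f\wedge G.\]
The last integral is $O(\gamma)$ by \eqref{eq-G}. By Fubini's theorem, the first
integral on the right equals $\int_\Omega v\wedge\dbar T$, where $v$ is the
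convolution of $\tilde f$ with a locally integrable kernel. This form $v$ is of
class $\mathcal{C}^s$ and does not depend on $T$, so that integral is $O(\gamma)$
as well. The theorem follows from Proposition~\ref{prop-duality}(1).
\end{proof}

In $\cx^3$, Theorems~\ref{thm-main} and \ref{thm-top} together show that on weakly
$2$-convex domains a loss of derivatives can occur, and that it is always finite.
The number $n+3$ is not expected to be optimal. We have not determined whether the
bound of Theorem~\ref{thm-sharp} extends to weakly $q$-convex domains that are not
of the form \eqref{eq-class}.

\end{document}
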